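\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\T}{\mathsf T}
\newcommand{\Igl}{I_{\mathrm{global}(G)}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title{Singularities and quadrics of Bayesian networks}
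\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle two conjectures on the vanishing ideals of Bayesian networks.
Using birational changes of coordinates, we show that every singularity of a reduced equidimensional scheme over~$\QQ$ occurs, up to a smooth factor, on the variety of a Gaussian Bayesian network, and even on a decomposable one. This refutes Sullivant's conjecture that these varieties are normal and Cohen--Macaulay. Both properties already fail for a graph on six vertices.
For discrete Bayesian networks we prove the conjecture of Garcia, Stillman and Sturmfels that all quadrics vanishing on the model come from conditional independence. The proof also counts these quadrics.
\end{abstract}

\maketitle

\section{Introduction}

A Bayesian network is the image of a simple parameter space under a polynomial map which is read off from a directed acyclic graph (DAG). Its parameters, regression coefficients in the Gaussian case and conditional probabilities in the discrete case, are rational functions on the model. The vanishing ideal is obtained from the conditional independence ideal by saturating at the denominators of these functions. This was proved in \cite{GSS} for discrete networks and in \cite{RP} for Gaussian ones. Boege and Solus \cite{BS} gave a common explanation: after suitable localizations, the parametrization becomes an isomorphism of the ambient coordinate rings, and questions about the model can be moved to the parameter space.

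A description up to saturation does not tell us what the variety looks like where the denominators vanish, nor which polynomials the saturation adds. There is a long-standing conjecture on each point. Sullivant \cite[Conjecture~3.4]{Sul} conjectured that the variety of every Gaussian Bayesian network is normal and Cohen--Macaulay, and proved this for trees. Further families have since been identified with symmetric matrix Schubert varieties \cite{FRS} or toric varieties \cite{MS}. Garcia, Stillman and Sturmfels \cite[Conjecture~7]{GSS} conjectured that, for discrete networks, saturating the global Markov ideal adds no quadrics. The best result known to us is due to Nicklasson \cite[Theorem~4.2]{Nic}. It covers the DAGs whose non-sinks induce a perfect DAG, that is, one in which any two parents of a vertex are adjacent. Her proof uses that these models are toric, which she shows to be false in general.

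We resolve both conjectures. For Gaussian networks we apply the idea of \cite{BS} with different denominators. Inverting the principal minors deletes all singular points, so we invert other polynomials and look for birational coordinates in which the localized ring can still be written down. One such change of coordinates yields a counterexample on six vertices (Proposition~\ref{prop:six}). A sequence of them shows that the sinks of a DAG can be used to adjoin any prescribed rational functions to a polynomial ring. The outcome is Theorem~\ref{thm:murphy}, which determines all singularities of Gaussian Bayesian networks up to smooth factors. They are as bad as those of an irreducible variety over $\QQ$ can be. This is a form of Murphy's law in the sense of Mn\"ev and Vakil \cite{Mnev,Vak}.

For discrete networks we decide membership in the saturation on the parameter space, as in the model equivalence test of \cite{BS}. Its coordinate ring is a tensor product with one factor for each vertex. Working modulo the constants in each factor separates the contributions of the different marginals of the model. This proves the conjecture of Garcia, Stillman and Sturmfels for all DAGs and all numbers of states (Theorem~\ref{thm:quadrics}). Section~\ref{sec:discussion} draws consequences for undirected models, Hilbert functions and hypothesis tests.

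\section{Preliminaries}

We use standard commutative algebra freely and refer to \cite{Lau} for graphical models. Let $G$ be a DAG with vertex set~$V$. The parents of $j$ form the set $\pa(j)$, and $\fa(j)=\pa(j)\cup\{j\}$. A \emph{sink} is a vertex without children. A set $A\subseteq V$ is \emph{ancestral} if it contains the parents of all its elements. The \emph{moral graph} of such a set joins two elements of $A$ if they lie in a common $\fa(j)$ with $j\in A$.

\subsection{Gaussian networks}

Let $\Lambda$ have an indeterminate $\lambda_{ij}$ in position $(i,j)$ for every edge $i\to j$ and zeros elsewhere. Let $\Omega$ be a diagonal matrix of indeterminates and put $\Sigma=(\sigma_{ij})=(I-\Lambda)^{-\T}\Omega(I-\Lambda)^{-1}$. The ring
\[
 R_G=\CC[\sigma_{ij}:i,j\in V]\subseteq\CC[\Lambda,\Omega]
\]
is the coordinate ring of the Zariski closure $\cV_G$ of the model. We recall three facts from \cite[Section~2]{Sul}. The fraction field of $R_G$ is $\CC(\Lambda,\Omega)$. The edge weights $\lambda_{ij}$ and the variances $\sigma_{jj}$ are algebraically independent. Finally, if $i$ precedes $j$ in a topological order, then
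\begin{equation}\label{eq:rec}
 \sigma_{ij}=\sum_{k\in\pa(j)}\sigma_{ik}\lambda_{kj}.
\end{equation}

\subsection{Discrete networks}

Give vertex $j$ the state space $[d_j]$ with $d_j\ge2$. The ring $\RR[p]$ has one variable $p_u$ for each joint state $u$ of~$V$. If $u$ is a joint state of a subset $A$, then $p^A_u$ is the sum of the $p_v$ over all $v$ extending~$u$. The ideal $\Igl$ is generated by the quadrics
\begin{equation}\label{eq:ci}
 p^A_{abc}\,p^A_{a'b'c}-p^A_{ab'c}\,p^A_{a'bc}.
\end{equation}
Here $A=A_1\sqcup A_2\sqcup C$, the set $C$ d-separates $A_1$ from $A_2$, and $a,a'$ are states of $A_1$, $b,b'$ are states of $A_2$ and $c$ is a state of~$C$. If $A$ is ancestral, then this d-separation holds exactly when no edge of the moral graph of $A$ joins $A_1$ to $A_2$ \cite[Proposition~3.25]{Lau}.

Let $\Theta_j$ be the $\RR$-algebra generated by symbols $\theta^j_{a|c}$, for $a\in[d_j]$ and states $c$ of $\pa(j)$, subject to $\sum_a\theta^j_{a|c}=1$. It is a polynomial ring with a separate set of $d_j-1$ variables for every~$c$. The pullback of the parametrization is the homomorphism
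\[
 \Phi\colon\RR[p]\to\bigotimes_{j\in V}\Theta_j,\qquad p_u\mapsto\prod_{j\in V}\theta^j_{u_j|u_{\pa(j)}}.
\]
We have $\Igl\subseteq\ker\Phi$; see \cite[Section~3]{GSS}. Summing out sinks one at a time gives
\begin{equation}\label{eq:marg}
 \Phi(p^A_u)=\prod_{j\in A}\theta^j_{u_j|u_{\pa(j)}}\qquad\text{for ancestral $A$}.
\end{equation}
A \emph{quadric} is a homogeneous polynomial of degree two.

\subsection{Charts}

In \cite{BS}, two domains are compared through an isomorphism of their localizations. We additionally allow free variables on one side and require that no point of that side is lost.

\begin{definition}
Let $R$ and $R'$ be finitely generated $\CC$-domains. We call $R$ a \emph{chart} of $R'$ and write $R\preceq R'$ if, for some $k\ge 0$, an open subset of $\Spec R'$ is isomorphic to an open subset of $\Spec R\times\mathbb A^k$ which projects onto $\Spec R$.
\end{definition}

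\begin{lemma}\label{lem:chart}
The relation $\preceq$ is transitive and has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $R[1/h]\preceq R$ for every non-zero $h\in R$.
\item Let $y$ be a tuple of indeterminates. If $h\in R[y]$ does not vanish identically on any fiber over $\Spec R$, then $R\preceq R[y][1/h]$.
\item Let $R\preceq R'$. For every closed point $p$ of $\Spec R$ there is a closed point $q$ of $\Spec R'$ with $\widehat{R'_q}\cong\widehat{R_p}[[t_1,\dots,t_k]]$. If $R'$ is normal or Cohen--Macaulay, then so is~$R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\preceq R'\preceq R''$ be witnessed by open sets $U\subseteq\Spec R'$ and $U'\subseteq\Spec R'\times\mathbb A^l$. Then $U'\cap(U\times\mathbb A^l)$ projects onto $U$ and witnesses $R\preceq R''$. Parts (1) and (2) are immediate. For (3), take any closed point over~$p$. Both properties descend along smooth surjections.
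\end{proof}

\section{Singularities of Gaussian networks}

We first compute a chart of one small network by hand. We then develop the lemmas which produce arbitrary charts and combine them in Theorem~\ref{thm:murphy}.

\subsection{A network on six vertices}

\begin{proposition}\label{prop:six}
Let $G$ have the edges $5\to1$, $6\to1$, $1\to2$, $2\to3$, $2\to4$, $5\to3$ and $6\to4$. Then
\[
 R_0=\CC[\lambda^2,a,c,d,\lambda a,\lambda c,\lambda d]\subseteq\CC[\lambda,a,c,d]
\]
is a chart of $R_G$. In particular, $R_G$ is neither normal nor Cohen--Macaulay.
\end{proposition}

\begin{proof}
Put $(a,b,c,d)=(\sigma_{11},\sigma_{22},\sigma_{55},\sigma_{66})$ and $(\lambda,\mu,\nu,\alpha,\beta)=(\lambda_{12},\lambda_{23},\lambda_{24},\lambda_{51},\lambda_{61})$, as well as $g=c\lambda_{53}$ and $h=d\lambda_{64}$. These eleven elements and $\sigma_{33},\sigma_{44}$ are algebraically independent. With $p=\alpha g$ and $q=\beta h$, the recursion \eqref{eq:rec} gives
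\begin{align*}
 \sigma_{15}&=\alpha c,&\sigma_{16}&=\beta d,&\sigma_{25}&=\lambda\alpha c,&\sigma_{26}&=\lambda\beta d,\\
 \sigma_{13}&=\mu\lambda a+p,&\sigma_{23}&=\mu b+\lambda p,&\sigma_{35}&=\mu\sigma_{25}+g,&\sigma_{36}&=\mu\sigma_{26},\\
 \sigma_{14}&=\nu\lambda a+q,&\sigma_{24}&=\nu b+\lambda q,&\sigma_{46}&=\nu\sigma_{26}+h,&\sigma_{45}&=\nu\sigma_{25},
\end{align*}
together with $\sigma_{12}=\lambda a$, $\sigma_{56}=0$ and $\sigma_{34}=\mu\nu b+\lambda(\mu q+\nu p)$. Hence $R_G$ contains
\begin{align*}
 F_1&=\sigma_{23}\sigma_{24}-\sigma_{22}\sigma_{34}=\lambda^2pq,\\
 F_2&=\sigma_{22}\sigma_{13}\sigma_{14}-\sigma_{12}(\sigma_{13}\sigma_{24}+\sigma_{14}\sigma_{23})+\sigma_{12}^2\sigma_{34}+2\sigma_{11}F_1=bpq.
\end{align*}

We localize three times. After inverting $F_2$, the ring contains $\lambda^2=bF_1/F_2$ and $\Delta=b-\lambda^2a$. After inverting $\Delta$, it contains $p=(b\sigma_{13}-\sigma_{12}\sigma_{23})/\Delta$ and likewise~$q$. Now $b,p,q$ are units, so the ring contains
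\[
 g=\sigma_{35}-(\sigma_{23}\sigma_{25}-\lambda^2p\,\sigma_{15})/b
\]
and likewise~$h$. After inverting $gh$, it contains the units $\alpha,\beta$, and hence $\lambda c$ and $\lambda d$. The resulting localization therefore contains
\[
 R_1=R_0[b,\alpha,\beta,g,h,\sigma_{23},\sigma_{24},\sigma_{33},\sigma_{44}]\big[1/(b\alpha\beta gh\Delta)\big].
\]

Conversely, $\mu=(\sigma_{23}-\lambda p)/b$ and $\nu=(\sigma_{24}-\lambda q)/b$ multiply each of $\lambda a,\lambda c,\lambda d$ into~$R_1$. Together with $\sigma_{34}=(\sigma_{23}\sigma_{24}-\lambda^2pq)/b$, this shows that all $\sigma_{ij}$ lie in~$R_1$. The inverted elements are units of $R_1$, so the localization equals~$R_1$. The nine adjoined elements are algebraically independent over $R_0$, and Lemma~\ref{lem:chart} gives $R_0\preceq R_1\preceq R_G$.

Over the polynomial ring $P=\CC[\lambda^2,a,c,d]$ we have $R_0=P\oplus\lambda\cdot(a,c,d)P$. The fraction $\lambda=\lambda a/a$ is integral over $R_0$ and does not belong to it, so $R_0$ is not normal. A Cohen--Macaulay domain which is a finite extension of $P$ is a projective $P$-module. The ideal $(a,c,d)P$ is not projective, so $R_0$ is not Cohen--Macaulay.
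\end{proof}

\begin{remark}
The arXiv version of \cite{Sul} reports a computer verification of the conjecture for graphs with six vertices and fewer than eight edges. Our graph lies in this range, and we do not know the source of the discrepancy. The proof above uses only the displayed identities, and the rest of this section does not depend on it.
\end{remark}

\subsection{From covariance matrices to vectors}

Call a DAG \emph{split} if it consists of a complete DAG on a set $T$ together with sinks whose parents lie in~$T$. The following construction will describe charts of these networks.

Let $R$ be a finitely generated $\CC$-domain, $X$ a matrix over $R$ with columns indexed by $T$, and $\cP$ a set of non-empty subsets of~$T$. For each $P\in\cP$, let $\lambda_P$ be a column vector with new indeterminates in the positions $P$ and zeros elsewhere. Define
\[
 R\langle X;\cP\rangle=R[\text{entries of }X\lambda_P:P\in\cP]\subseteq R[\lambda_P:P\in\cP].
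\]
Thus, for each $P$, we adjoin a generic vector in the span of the columns~$X_P$.

\begin{lemma}\label{lem:gram}
Let $|T|=r$ and let $X$ be an $r\times r$ matrix of indeterminates. For every $\cP$ there is a split DAG $G$ with $\CC[X]\langle X;\cP\rangle\preceq R_G$.
\end{lemma}

\begin{proof}
To the complete DAG on $T$ add one sink with parent set $P$ for each $P\in\cP$, and a set $U$ of $2r+1$ further sinks with parent set~$T$. Let $\lambda_s$ be the vector of weights of the edges into the sink $s$, and let $L$ be the $T\times V$ matrix which consists of an identity block and the columns~$\lambda_s$. The entries of the symmetric matrix $\Sigma_T$, the non-zero entries of the $\lambda_s$ and the variances $\sigma_{ss}$ of the sinks are algebraically independent. By \eqref{eq:rec}, the rank $r$ matrix $\Gamma=L^\T\Sigma_TL$ agrees with $\Sigma$ except in the diagonal positions of the sinks.

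Let $\delta\in R_G$ be the product of the minors $\det\Gamma_{I,J}$ over all pairs of disjoint $r$-subsets $I,J\subseteq U$. It is non-zero. For a sink $s$, choose such a pair avoiding~$s$. Then $\Gamma_{s,s}=\Gamma_{s,J}(\Gamma_{I,J})^{-1}\Gamma_{I,s}$ lies in $R_G[1/\delta]$. It follows that $R_G[1/\delta]$ is the polynomial ring in the $\sigma_{ss}$ over $\CC[\Gamma][1/\delta]$, and so $\CC[\Gamma][1/\delta]\preceq R_G$.

Fix an $r$-subset $U_0\subseteq U$, let $U_1=U\setminus U_0$, and put $Q=\Gamma_{U_0,U_0}$, $X=\Gamma_{U_0,T}$ and $Y=\Gamma_{U_0,U_1}$. The map $(\Sigma_T,L_U)\mapsto(Q,X,Y)$ goes between affine spaces of equal dimension and has the rational inverse
\[
 \Sigma_T=X^\T Q^{-1}X,\qquad L_{U_0}=X^{-1}Q,\qquad L_{U_1}=X^{-1}Y.
\]
Hence we may treat the entries of the symmetric matrix $Q$, of $X$, of $Y$ and the weights in the $\lambda_P$ as independent indeterminates. We have $\Gamma=\Gamma_{U_0,V}^\T Q^{-1}\Gamma_{U_0,V}$, and the columns of $\Gamma_{U_0,V}$ are those of $Q,X,Y$ and the vectors $X\lambda_P$. Moreover $\delta\in\CC[Q,Y][1/\det Q]$. Therefore
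\[
 \CC[\Gamma][1/(\delta\det Q)]=\CC[X]\langle X;\cP\rangle\,[Q,Y][1/h]
\]
for a non-zero $h\in\CC[Q,Y]$, and Lemma~\ref{lem:chart} finishes the proof.
\end{proof}

We simplify $R\langle X;\cP\rangle$ by the following moves.
\begin{enumerate}[label=(M\arabic*)]
\item Multiply $X$ on the left by a matrix which is invertible over $R$, or scale its columns by units of~$R$.
\item Invert a non-zero element of $R$.
\item If $R=R_0[y][1/h]$ as in Lemma~\ref{lem:chart}(2) and $X$ has entries in $R_0$, replace $R$ by~$R_0$. We say that the variables $y$ are \emph{discarded}.
\end{enumerate}
The first move gives an isomorphic ring, as column scalings are absorbed by the~$\lambda_P$. The other two give charts, since the construction commutes with localization and with adjoining variables. The next lemma adds a fourth move, which uses up one element of $\cP$ to enlarge the base ring.

\begin{lemma}\label{lem:sink}
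Let $P\in\cP$ have $k$ elements. Suppose that row and column operations which are invertible over $R$ transform $X_P$ into $\left(\begin{smallmatrix}I_{k-1}&0\\0&c\end{smallmatrix}\right)$, where $c=(c_1,\dots,c_l)^\T$. If $g$ is a non-zero entry of $c$, then
\[
 R[c_1/g,\dots,c_l/g]\langle X;\cP\setminus\{P\}\rangle\preceq R\langle X;\cP\rangle.
\]
\end{lemma}

\begin{proof}
After an invertible $R$-linear change from the variables in $\lambda_P$ to new variables $\mu_1,\dots,\mu_k$, the entries of $X\lambda_P$ generate the same $R$-algebra as $\mu_1,\dots,\mu_{k-1},c_1\mu_k,\dots,c_l\mu_k$. Invert $v=g\mu_k$. Since $c_i\mu_k=(c_i/g)v$, the result is the ring on the left with independent variables $\mu_1,\dots,\mu_{k-1},v^{\pm1}$ adjoined.
\end{proof}

\subsection{Adjoining rational functions}

Now let $T=\{b_0,\dots,b_N,c_0,\dots,c_N\}$. For subsets $I,J\subseteq\{0,\dots,N\}$ put
\[
 P(I,J)=\{b_i:i\notin I\}\cup\{c_j:j\in J\}.
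\]
Let $A=(a_{ij})_{0\le i,j\le N}$ have ones in row~$0$ and column~$0$ and indeterminates elsewhere, and let $g$ be another indeterminate. Each application of Lemma~\ref{lem:sink} comes with its own denominator. The main step is to make all of these denominators equal.

\begin{lemma}\label{lem:minors}
Take finitely many distinct square submatrices $A_{I_\nu,J_\nu}$ of $A$, of sizes $k_\nu\ge1$. In each of them choose a non-zero minor $e_\nu$ of size $k_\nu-1$, where the empty minor is~$1$, and let $e=\prod_\nu e_\nu$. Then there is a split DAG $G$ with
\[
 \CC[A,g,1/e]\big[\det(A_{I_\nu,J_\nu})/g:\text{all }\nu\big]\preceq R_G.
\]
\end{lemma}

\begin{proof}
Let $\cQ$ consist of the sets $P(I_\nu,J_\nu)$ and let
\[
 \cP=\{P(\emptyset,\{j\}):0\le j\le N\}\ \sqcup\ \{P(\{0\},\{0,j\}):1\le j\le N\}\ \sqcup\ \cQ.
\]
By Lemma~\ref{lem:gram} it suffices to reach the stated ring from $\CC[X]\langle X;\cP\rangle$ by our four moves.

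\emph{Step 1: normalizing the matrix.} Split $X$ into four square blocks and invert $\det X_{11}$. Then
\[
 X=\begin{pmatrix}X_{11}&0\\X_{21}&I\end{pmatrix}\begin{pmatrix}I&A'\\0&Z'\end{pmatrix},
\]
and the entries of $X_{11},X_{21},A',Z'$ are coordinates on the localization. Invert the entries in row~$0$ and column~$0$ of~$A'$. With $D_1=\diag(a'_{i0}/a'_{00})$ and $D_2=\diag(a'_{0j})$, write $A'=D_1AD_2$ and $Z'=ZD_2$. Then $A$ has the form described above. By (M1) and (M3) we reach the base ring $\CC[A,Z]$ and the matrix $\left(\begin{smallmatrix}I&A\\0&Z\end{smallmatrix}\right)$, where $Z=(z_{ij})$ is a matrix of indeterminates.

\emph{Step 2: making $Z$ diagonal.} For $P(\emptyset,\{j\})$, column operations give the form in Lemma~\ref{lem:sink}, with $c$ the $j$th column of~$Z$. We adjoin $y_{ij}=z_{ij}/z_{jj}$. After doing this for all $j$, the base ring is the polynomial ring over $\CC[A]$ in the $y_{ij}$ with $i\ne j$ and the $g_j=z_{jj}$. Here $Z=Y\diag(g_0,\dots,g_N)$ with $Y=(y_{ij})$. Invert $\det Y$, multiply the lower rows by $Y^{-1}$ and discard the~$y_{ij}$. The base ring is now $\CC[A,g_0,\dots,g_N]$ and $Z=\diag(g_0,\dots,g_N)$.

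\emph{Step 3: making $Z$ scalar.} For $P(\{0\},\{0,j\})$, use the columns $b_1,\dots,b_N$ to clear the upper rows $1,\dots,N$ of the columns $c_0$ and~$c_j$. Both have a one in the upper row~$0$. Subtract $c_0$ from $c_j$ and clear the remaining entry of $c_0$ by a row operation. This gives the form in Lemma~\ref{lem:sink}, and the non-zero entries of $c$ are $-g_0$ and~$g_j$. We adjoin $u_j=g_j/g_0$. After doing this for all $j$, the base ring is $\CC[A,g,u_1,\dots,u_N]$ with $g=g_0$. Invert the $u_j$, scale the lower rows by their inverses and discard them. We have reached
\[
 \CC[A,g]\Big\langle\begin{pmatrix}I&A\\0&gI\end{pmatrix};\cQ\Big\rangle.
\]

\emph{Step 4: adjoining the minors.} Invert $e$ and consider $P(I_\nu,J_\nu)$. Let $e_\nu$ be the minor with rows $I'=I_\nu\setminus\{i\}$ and columns $J'=J_\nu\setminus\{j\}$. Use the columns $b_l$, $l\notin I_\nu$, to clear the upper rows outside~$I_\nu$ in the other columns. Since $e_\nu$ is a unit, operations among the columns $c_l$, $l\in J'$, turn $A_{I',J'}$ into an identity matrix. Subtract multiples of these columns from $c_j$ to clear its upper rows~$I'$. The column $c_j$ now has the entry $\pm\det(A_{I_\nu,J_\nu})/e_\nu$ in the upper row $i$, the entry $g$ in the lower row $j$, and multiples of $g$ in all other rows. Row operations with the upper rows $I'$ clear the rest of the columns $c_l$, $l \in J'$, and leave $c_j$ unchanged. Thus Lemma~\ref{lem:sink} adjoins exactly $\det(A_{I_\nu,J_\nu})/g$. Doing this for every $\nu$ uses up $\cQ$ and gives the stated ring.
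\end{proof}

\begin{proposition}\label{prop:rational}
For all $\rho_1,\dots,\rho_m\in\QQ(x_1,\dots,x_n)$ there is a split DAG $G$ with
\[
 \CC[x_1,\dots,x_n,\rho_1,\dots,\rho_m]\preceq R_G.
\]
\end{proposition}

\begin{proof}
We may write $\rho_\nu=f_\nu/f_0$ with non-zero $f_0,\dots,f_m\in\ZZ[x]$. Following Valiant \cite{Val}, we express each $f_\nu$ as a determinant. Write it as a sum of monomials with signs $\pm1$, allowing repetitions. For each term take a directed path of length $\ell\ge2$ whose edge weights lie in $\{1,x_1,\dots,x_n\}$ and multiply to the monomial, such that $(-1)^{\ell-1}$ is the sign. Glue all paths at their starts and at their ends. Let $W$ be the weighted adjacency matrix of the interior vertices, $u$ the row of weights leaving the start and $v$ the column of weights entering the end. Then $\det(I+W)=1$, and
\[
 M_\nu=\begin{pmatrix}I+W&v\\u&0\end{pmatrix}\quad\text{satisfies}\quad\det M_\nu=-u(I+W)^{-1}v=f_\nu.
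\]
All entries of $M_\nu$ lie in $\{0,1,x_1,\dots,x_n\}$.

Index $A$ by $\{0\}\sqcup[n]\sqcup K_0\sqcup\dots\sqcup K_m$, where $K_\nu$ indexes the rows and columns of $M_\nu$, and identify $x_l$ with $a_{ll}$ for $l\in[n]$. We apply Lemma~\ref{lem:minors} to the following submatrices, for all $\nu$ and all $i,j\in K_\nu$:
\[
\begin{array}{c|c|c|l}
 \text{rows}&\text{columns}&\text{determinant}&\text{used}\\\hline
 \{0,l\}&\{l,j\}&a_{lj}-a_{ll}&\text{for all }l\in[n]\\
 \{i\}&\{j\}&a_{ij}&\text{if }(M_\nu)_{ij}=0\\
 \{0,i\}&\{0,j\}&a_{ij}-1&\text{if }(M_\nu)_{ij}=1\\
 \{l,i\}&\{0,j\}&a_{ij}-a_{lj}&\text{if }(M_\nu)_{ij}=x_l\\
 K_\nu&K_\nu&\det A_{K_\nu,K_\nu}&\text{always}
\end{array}
\]
In the first four cases the smaller minor can be chosen equal to~$1$. In the last case we choose the minor in the position of $I+W$.

Let $\ell_1,\dots,\ell_s$ be the determinants of the first four kinds, and let $y$ be the tuple of those indeterminates in $A$ which are not among the $x_l$ and occur in no~$\ell_k$. The passage from the entries of $A$ to $(x,y,\ell_1,\dots,\ell_s)$ is a triangular change of variables. Modulo the $\ell_k$ we have $A_{K_\nu,K_\nu}\equiv M_\nu$, and hence $\det A_{K_\nu,K_\nu}\equiv f_\nu$ and $e\equiv1$. With $w_k=\ell_k/g$, the chart from Lemma~\ref{lem:minors} is therefore
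\[
 \CC[x,g,f_0/g,\dots,f_m/g]\,[w,y][1/e].
\]
The elements $w,y$ are algebraically independent over $\CC(x,g)$, and $e=1$ at $w=0$. By Lemma~\ref{lem:chart}(2), the extended Rees algebra $\CC[x,g,f_0/g,\dots,f_m/g]$ is a chart of~$R_G$. Inverting $\tau=f_0/g$ turns it into $\CC[x,\rho_1,\dots,\rho_m][\tau^{\pm1}]$, and Lemma~\ref{lem:chart} applies once more.
\end{proof}

\subsection{Universality}

The rings in Proposition~\ref{prop:rational} are birational to polynomial rings. We show that this does not restrict their singularities. The proof perturbs an equation by a multiple of the square of its derivative, a device borrowed from Tougeron's implicit function theorem~\cite{Tou}.

\begin{lemma}\label{lem:modification}
Let $\cX$ be a reduced scheme of finite type over $\QQ$ of pure dimension $d$, and let $\widehat O$ be the completed local ring of $\cX_\CC$ at a closed point~$p$. There are $\rho_1,\dots,\rho_m\in\QQ(x_1,\dots,x_d,y)$ such that $E=\CC[x,y,\rho_1,\dots,\rho_m]$ has a closed point with completed local ring $\widehat O[[t]]$.
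\end{lemma}

\begin{proof}
We may assume $\cX=\Spec O$. Choose a Noether normalization $\QQ[x]\subseteq O$. As $O$ is reduced and equidimensional, it embeds into $O\otimes_{\QQ[x]}\QQ(x)$, which is a finite product of separable field extensions of $\QQ(x)$. This algebra has a primitive element $z\in O$. Its minimal polynomial $f\in\QQ[x][\zeta]$ is monic and squarefree. Choose a non-zero $b\in\QQ[x]$ and finitely many $a_i\in\QQ[x][\zeta]$ such that $O$ is generated by $x$, $z$ and the $a_i(z)/b$. Then $O[1/b]=\QQ[x,1/b][\zeta]/(f)$. The elements $b$ and $f'(z)$ are non-zero-divisors in $O$, and by flatness also in $\widehat O[[t]]$. Define
\[
 w=\frac{f(y)}{b\,f'(y)^2},\qquad E=\CC[x,y,w,\ a_i(y)/b:\text{all }i].
\]
Write $\zeta_t=\zeta+bf'(\zeta)t$. Taylor expansion yields polynomials $\alpha,\beta,\gamma_i\in\QQ[x,\zeta,t]$ with
\begin{equation}\label{eq:taylor}
\begin{gathered}
 f(\zeta_t)=f(\zeta)+bf'(\zeta)^2\,t(1+t\alpha),\\
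 f'(\zeta_t)=f'(\zeta)(1+t\beta),\qquad a_i(\zeta_t)=a_i(\zeta)+bt\gamma_i.
\end{gathered}
\end{equation}

The $\CC[x]$-algebra map $\CC[x,y]\to\widehat O[[t]]$ with $y\mapsto z_t$ sends $bf'(y)^2$ to a non-zero-divisor. By \eqref{eq:taylor} it extends to a homomorphism $\psi\colon E\to\widehat O[[t]]$ with
\[
 \psi(w)=\frac{t(1+t\alpha)}{(1+t\beta)^2},\qquad\psi\big(a_i(y)/b\big)=a_i(z)/b+t\gamma_i.
\]
Let $q$ be the preimage of the maximal ideal and $\widehat E$ the completion of $E$ at~$q$. The image of $\psi$ contains a unit multiple of $t$ and, modulo $t$, all generators of~$O$. Hence the induced map $\widehat E\to\widehat O[[t]]$ is surjective on cotangent spaces, and therefore surjective.

In the other direction, $w$ vanishes at $q$. By Hensel's lemma, the equation $w+s(1+s\alpha(x,y,s))=0$ has a solution $s$ in the maximal ideal of $\widehat E$, and this $s$ lies in $w\widehat E$. By \eqref{eq:taylor} we have $f(y_s)=0$. So $z\mapsto y_s$ defines a $\CC[x]$-algebra map $O\otimes\CC\to\widehat E[1/b]$. The ring $\widehat E$ is flat over the domain $E$ and thus embeds into $\widehat E[1/b]$. The map lands in $\widehat E$, because it sends $a_i(z)/b$ to $a_i(y)/b+s\gamma_i$. It is compatible with evaluation at $p$ and $q$, so it extends to a map $\widehat O[[t]]\to\widehat E$ with $t\mapsto w$. The image contains $w$ and, modulo $w$, all generators of~$E$. So this map is surjective as well.

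The composite of the two maps is a surjective endomorphism of a Noetherian ring and thus injective. It follows that $\widehat E\cong\widehat O[[t]]$.
\end{proof}

\begin{theorem}\label{thm:murphy}
Let $\cX$ be a reduced equidimensional scheme of finite type over $\QQ$ and $p$ a closed point of $\cX_\CC$. Then there are a split DAG $G$, a point $\Sigma\in\cV_G$ and an integer $k\ge0$ such that
\[
 \widehat{\mathcal O}_{\cV_G,\Sigma}\cong\widehat{\mathcal O}_{\cX_\CC,p}[[t_1,\dots,t_k]].
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rational}, the ring $E$ from Lemma~\ref{lem:modification} is a chart of $R_G$ for a split DAG~$G$. Now apply Lemma~\ref{lem:chart}(3).
\end{proof}

Every $\cV_G$ is itself reduced, irreducible and defined over~$\QQ$. Up to smooth factors, the singularities in Theorem~\ref{thm:murphy} are therefore exactly those which occur on Gaussian Bayesian networks.

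\begin{example}[Separating the two properties]
The cusp $y^2=x^3$ gives a point of some $\cV_G$ which is Cohen--Macaulay but not normal. The affine cone over the Segre product of the Fermat cubic curve with $\mathbb P^1$ gives a point which is normal but not Cohen--Macaulay. In particular, the conjecture is not repaired by passing to the normalization of~$\cV_G$.
\end{example}

\section{Quadrics of discrete networks}

We turn to discrete variables. Our plan is to find a spanning set of the quadrics in $\RR[p]$ whose pullbacks are linearly independent, apart from coincidences which are explained by conditional independence.

\subsection{Reduced monomials}

By a \emph{monomial on} an ancestral set $A$ we mean a product $p^A_up^A_v$. By \eqref{eq:marg}, its image under $\Phi$ is $\prod_{j\in A}m_j$ with
\[
 m_j=\theta^j_{u_j|u_{\pa(j)}}\,\theta^j_{v_j|v_{\pa(j)}}\in\Theta_j.
\]
The elements $\theta^j_{a|c}$ are pairwise non-proportional polynomials of degree one. By unique factorization, the image carries the same information as the multisets $\{u_{\fa(j)},v_{\fa(j)}\}$ for $j\in A$.

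\begin{definition}
A monomial $p^A_up^A_v$ is \emph{reduced} if no sink $j$ of the induced subgraph $G[A]$ has $u_j=v_j=1$.
\end{definition}

\begin{lemma}\label{lem:span}
\begin{enumerate}[label=(\arabic*)]
\item The reduced monomials on all ancestral sets span the space of quadrics.
\item If two monomials on the same ancestral set have the same image under $\Phi$, then their difference lies in $\Igl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monomials on $V$ span the quadrics. Suppose that $p^A_up^A_v$ has $u_j=v_j=1$ at a sink $j$ of $G[A]$, and let $u',v'$ be the restrictions of $u,v$ to the ancestral set $A'=A\setminus\{j\}$. Then
\[
 p^A_up^A_v=p^{A'}_{u'}p^{A'}_{v'}-\sum_{(a,b)\ne(1,1)}p^A_{u'a}\,p^A_{v'b}.
\]
The claim follows by induction on $|A|$ and then on the number of such sinks.

(2) Let $p^A_up^A_v$ and $p^A_{u'}p^A_{v'}$ have the same image. Then $\{u_j,v_j\}=\{u'_j,v'_j\}$ for all $j\in A$, so $A$ is partitioned into
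\[
 C=\{j:u_j=v_j\},\qquad A_1=\{j\notin C:u'_j=u_j\},\qquad A_2=\{j\notin C:u'_j=v_j\}.
\]
On each $\fa(j)$ the state $u'$ agrees with $u$ or with $v$, so $\fa(j)$ cannot meet both $A_1$ and~$A_2$. Thus no edge of the moral graph joins these two sets, and the difference of the monomials is zero or of the form~\eqref{eq:ci}.
\end{proof}

\begin{remark}
Both parts have precedents. Trading one state of a sink for a marginal is the coordinate change which makes the networks in \cite{GMN,Nic} toric. Part~(2) is the usual link between quadratic binomials and separation; compare \cite{GMS} and the proof of \cite[Theorem~4.2]{Nic}. The difficulty in general is that the relations $\sum_a\theta^j_{a|c}=1$ at the non-sinks could create further linear dependencies. The next lemma excludes this.
\end{remark}

\subsection{Independence modulo constants}

Let $\overline\Theta_j=\Theta_j/(\RR\cdot1)$, a quotient of vector spaces, and denote residue classes by a bar. A sum of polynomials in pairwise disjoint sets of variables is constant only if each summand is constant. We use this in the following form.
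\begin{itemize}
\item[$(*)$] For a set $S$ of states of $\pa(j)$, let $\overline\Theta_j(S)$ be the image in $\overline\Theta_j$ of the subalgebra generated by the $\theta^j_{a|c}$ with $c\in S$. For pairwise disjoint sets $S$, the sum of these subspaces is direct.
\end{itemize}

\begin{lemma}\label{lem:indep}
Let $A$ be ancestral and let $\mathcal B_A$ be the set of images under $\Phi$ of the reduced monomials on~$A$. Then the classes of the elements of $\mathcal B_A$ in $\bigotimes_{j\in A}\overline\Theta_j$ are linearly independent.
\end{lemma}

\begin{proof}
Label $A$ as $[k]$ in a topological order. We prove the following by downward induction on~$j$: if $m$ runs through the elements of $\mathcal B_A$ with prescribed factors $m_1,\dots,m_{j-1}$, then the tensors $\overline m_j\otimes\dots\otimes\overline m_k$ are linearly independent. For $j=k+1$ there is at most one such element and the empty tensor is~$1$. The case $j=1$ is the lemma.

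Take a linear relation at stage $j$ and collect its terms according to the value $\mu$ of~$m_j$:
\begin{equation}\label{eq:relation}
 \sum_\mu\overline\mu\otimes F_\mu=0,\qquad F_\mu\in\overline\Theta_{j+1}\otimes\dots\otimes\overline\Theta_k.
\end{equation}
We put $F_\mu=0$ if $\mu$ does not occur. By the induction hypothesis, it suffices to show that every $F_\mu$ vanishes.

The prescribed factors determine the multisets $\{u_i,v_i\}$ for all $i\in\pa(j)$. Exchanging $u_i$ and $v_i$ in every coordinate defines an involution $c\mapsto c^*$ of $\prod_{i\in\pa(j)}\{u_i,v_i\}$. It depends only on these multisets, and $v_{\pa(j)}=u_{\pa(j)}^*$. So every $\mu$ which occurs has the form $\theta^j_{a|c}\theta^j_{b|c^*}$. The orbits $\{c,c^*\}$ are pairwise disjoint. By $(*)$, the relation \eqref{eq:relation} holds for each orbit separately.

Fix an orbit and write $\mu_{ab}=\theta^j_{a|c}\theta^j_{b|c^*}$ and $F_{ab}=F_{\mu_{ab}}$, where we require $a\le b$ if $c=c^*$. The $\mu_{ab}$ are linearly independent in $\Theta_j$, because a quadratic or bilinear form which vanishes on all vectors with coordinate sum one is zero. Their span contains
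\[
 1=\Big(\sum_a\theta^j_{a|c}\Big)\Big(\sum_b\theta^j_{b|c^*}\Big)=\sum\kappa_{ab}\,\mu_{ab},\qquad\text{where }\kappa_{aa}=1.
\]
Up to a scalar, $\sum\kappa_{ab}\overline\mu_{ab}=0$ is therefore the only linear relation among their classes. Hence there is a single tensor $F$ with $F_{ab}=\kappa_{ab}F$ for all $a,b$. In particular,
\[
 F=F_{11}=F_{22}.
\]

If $j$ is a sink of $G[A]$, then $\mu_{11}$ does not occur in a reduced monomial, and $F=0$. Otherwise $j$ has a child $l\in A$, and $l>j$. Let $S_a$ be the set of states of $\pa(l)$ in which $j$ has the state~$a$. Every term of $F_{aa}$ has $u_j=v_j=a$, so its tensor factor in position $l$ lies in $\overline\Theta_l(S_a)$. By $(*)$ we have $\overline\Theta_l(S_1)\cap\overline\Theta_l(S_2)=0$. Thus $F_{11}=F_{22}$ forces $F=0$ in this case as well.
\end{proof}

\begin{theorem}\label{thm:quadrics}
For every DAG $G$ and all $d_j\ge2$, the quadrics in $\ker\Phi$ generate the ideal $\Igl$. Moreover, the sets $\mathcal B_A$, for $A$ ancestral, together form a basis of the image of the space of quadrics under~$\Phi$.
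\end{theorem}

\begin{proof}
The sets $\mathcal B_A$ span the image by Lemma~\ref{lem:span}(1). Suppose that $\sum_Ag_A=0$ is a non-trivial linear relation, where $g_A$ is a combination of elements of~$\mathcal B_A$. Among the sets for which this combination is non-trivial, choose an inclusion-maximal~$A$. Apply the quotient map $\Theta_j\to\overline\Theta_j$ in every position $j\in A$. Any other set $A'$ which contributes to the relation misses some $j\in A$. The elements of $\mathcal B_{A'}$ have the factor $1$ in position $j$ and are mapped to zero. So $g_A$ is mapped to zero too, which contradicts Lemma~\ref{lem:indep}. This proves the second assertion.

Now let $f\in\ker\Phi$ be a quadric. By Lemma~\ref{lem:span}, it is congruent modulo $\Igl$ to a combination of reduced monomials with pairwise distinct images. This combination lies in $\ker\Phi$ and the images are linearly independent, so it is zero and $f\in\Igl$. Conversely, $\Igl$ is generated by quadrics in $\ker\Phi$.
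\end{proof}

\section{Applications and discussion}\label{sec:discussion}

\subsection{Undirected models}

For an undirected graph $H$, let $\mathcal L_H$ be the space of symmetric matrices whose off-diagonal entries vanish at the non-edges. The Zariski closure $\mathcal L_H^{-1}$ of the set of inverses of its invertible elements is the variety of the undirected Gaussian graphical model. A split DAG is perfect, so its model is that of its underlying undirected graph \cite[Proposition~3.28]{Lau}, which is chordal.

\begin{corollary}
Theorem~\ref{thm:murphy} holds with $\cV_G$ replaced by $\mathcal L_H^{-1}$ for a chordal graph~$H$.
\end{corollary}

Decomposable models are the simplest graphical models for likelihood inference, yet their closures are arbitrarily singular. This does not affect the positive definite points, at which the models are smooth. The graphs in our construction are large, and we do not know the smallest chordal graph for which $\mathcal L_H^{-1}$ fails to be normal or Cohen--Macaulay.

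\subsection{Counting quadrics}

For $D\subseteq A$ with $A$ ancestral, let $c_A(D)$ be the number of connected components of the subgraph which $D$ induces in the moral graph of~$A$. Let $\varepsilon_A(j)$ be $1$ if $j$ is a sink of $G[A]$ and $0$ otherwise.

\begin{corollary}
The space of quadrics vanishing on a discrete Bayesian network has dimension $\binom{1+\prod_jd_j}{2}-\sum_A|\mathcal B_A|$, where $A$ runs over the ancestral sets and
\[
 |\mathcal B_A|=\sum_{D\subseteq A}2^{-c_A(D)}\prod_{j\in D}d_j(d_j-1)\prod_{j\in A\setminus D}\big(d_j-\varepsilon_A(j)\big).
\]
\end{corollary}

\begin{proof}
The two products count the ordered pairs $(u,v)$ which give a reduced monomial and differ exactly on~$D$. By the proof of Lemma~\ref{lem:span}(2), a pair with the same image arises by exchanging $u$ and $v$ on a union of components of~$D$. Each such exchange preserves the image, since $\fa(j)\cap D$ lies in one component. So every image is counted $2^{c_A(D)}$ times, and Theorem~\ref{thm:quadrics} gives the dimension.
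\end{proof}

\begin{example}[A collider with a child]
The DAG with edges $3\to2$, $4\to2$ and $2\to1$ is not covered by \cite[Theorem~4.2]{Nic}. For binary variables, its ancestral sets $\emptyset$, $\{3\}$, $\{4\}$, $\{3,4\}$, $\{2,3,4\}$ and $V$ contribute $1+2+2+4+26+88=123$. This leaves $136-123=13$ quadrics, in agreement with the computation for network~21 in \cite[Table~1]{GSS}.
\end{example}

\subsection{Constraints of order two}

Polynomial constraints on a model can be tested with U-statistics \cite{SDL}. For a discrete model, a kernel of order two is a symmetric function $h(u,v)$ of two independent observations, and its expectation is the quadric $\sum_{u,v}h(u,v)p_up_v$. By Theorem~\ref{thm:quadrics}, this expectation vanishes on a Bayesian network if and only if $h$ is a linear combination of the kernels of the conditional independence constraints~\eqref{eq:ci}. Any other polynomial constraint needs a kernel of order at least three. Such constraints exist: for networks 15 and 17 in \cite[Table~1]{GSS}, the ideal $\Igl$ is not prime. Describing the generators of higher degree remains open.

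\end{document}
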